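\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tors}{\mathcal{A}_{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Torsional rigidity without rearrangement]
{Torsional rigidity of extrinsic balls\\ without rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Hurtado, Markvorsen and Palmer which bound the torsional rigidity of an extrinsic ball in a submanifold, from below or from above, by that of the ball of equal volume in a model space. Both bounds, and the equality case, come from inserting two test functions into one integral inequality. The proof uses no rearrangement of functions, no isoperimetric inequality and no co-area formula. It passes through a sharper estimate for the average mean exit time, which needs only one of the two balance conditions.
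\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a precompact domain with nonempty boundary in a Riemannian manifold. Its \emph{mean exit time function} $E$ and its \emph{torsional rigidity} $\tors(D)$ are given by
\begin{equation}\label{eqPoisson}
\Delta E=-1\ \text{ in } D,\qquad E|_{\partial D}=0,\qquad
\tors(D)=\int_D E\,d\sigma .
\end{equation}

Problems of Saint-Venant type compare $\tors(D)$ with the torsional rigidity of a ball of the same volume. Hurtado, Markvorsen and Palmer \cite[Theorems 5.1 and 5.3]{HMP} obtained such a comparison for the extrinsic balls $D_R$ of a submanifold with controlled radial mean curvature, extending the upper bound of \cite{MP4} for minimal submanifolds. If $B^W_{T(R)}$ is the ball of volume $\Vol(D_R)$ in a suitably balanced model space, they showed that
\[
\tors(D_R)\geq\tors(B^W_{T(R)})\qquad\text{or}\qquad
\tors(D_R)\leq\tors(B^W_{T(R)}),
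\]
according as the curvatures are bounded from below or from above. The full statement is Theorem \ref{thmMain} below.

Their proof transplants the mean exit time of the model to a function $\psi$ on $D_R$ and estimates $\Delta\psi$. From this it derives isoperimetric inequalities, and then volume inequalities by the co-area formula. It next constructs the Schwarz rearrangement $\psi^*$, shows that $\psi$ and $\psi^*$ have the same integral, and proves and integrates a differential inequality for $\psi^*$. Rearrangement is also the method of the later intrinsic result in \cite{PS}. It is avoided in \cite{HMP2}, but the quantity compared there is a different one, $\tors(D_R)/\Vol(\partial D_R)$.

We keep only the first step, the estimate of $\Delta\psi$. Consider for instance the upper bound. Let $v(t)$ be the volume of the part of $D_R$ within extrinsic distance $t$ of the center, let $V(t)$ be the volume of the model $t$-ball, and put $q=V/V'$. Testing the estimate against two functions gives the two inequalities in
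\[
\tors(D_R)\ \leq\ \int_0^R q\,v\,dt\ \leq\
\frac{\Vol(D_R)}{V(R)}\int_0^R q\,V\,dt
\ =\ \Vol(D_R)\,\frac{\tors(B^W_R)}{\Vol(B^W_R)} .
\]
The last quotient is non-decreasing in the radius, so $R$ may be replaced in it by $T(R)\geq R$. This finishes the argument.

The ingredients have a history. The transplantation goes back to \cite{Ma,Pa}, and the pointwise inequality \eqref{eqDiv}, which we prove again, is the estimate of $\Delta\psi$ in \cite{MP5,HMP}. The test function in Lemma \ref{lemVol} is adapted from the classical monotonicity formula \cite[\S 17]{Si}. Monotonicity of volume quotients is well known for minimal submanifolds; see \cite{An} and \cite{GM}, where these quotients are also used to bound capacities. The model space facts of Subsection \ref{secModel} are in \cite{MP4,MP5,HMP}. Our contribution is the observation that the volume quotient controls the torsional rigidity directly, as in the display above. We have not seen the resulting Theorem \ref{thmAverage} stated before. The only comparison theorem we quote is that for the Hessian of the distance function.

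\subsection*{Outline of the paper}
Section \ref{secPre} fixes the setting. Section \ref{secInt} contains the integral inequality and its application to volumes, and Section \ref{secMain} proves the main results. Section \ref{secIntrinsic} reads off the intrinsic versions.

\section{Preliminaries and Comparison Setting}\label{secPre}

\subsection{The extrinsic balls}
Let $N^n$ be a complete Riemannian manifold with a pole $p$, and let $r$ be the distance from $p$. Let $P^m$, $m\geq2$, be a connected, unbounded, immersed submanifold through $p$. The symbols $\nabla$, $\Div$ and $\Delta$ refer to $P$. The \emph{radial mean curvature} of $P$ is $\mathcal C=-\langle\nabla^N r,H_P\rangle$, where $H_P$ is the normalized mean curvature vector.

The \emph{extrinsic ball} $D_R$ is the component of $\{x\in P: r(x)<R\}$ which contains $p$. It is always assumed precompact. We have $r=R$ on $\partial D_R$, and we call $D_R$ a \emph{cone} if its image in $N$ is the disc $\exp_p\{\xi\in T_pP:\Vert\xi\Vert<R\}$.

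We need no regularity of $\partial D_R$. Problem \eqref{eqPoisson} is understood in $H^1_0(D_R)$, which gives the classical solution whenever there is one. Thus $E>0$ in $D_R$ and
\begin{equation}\label{eqWeak}
\int_{D_R}\langle\nabla E,\nabla f\rangle\,d\sigma=\int_{D_R}f\,d\sigma
\qquad\text{for all } f\in H^1_0(D_R).
\end{equation}
Every Lipschitz function of $r$ which vanishes at $r=R$ lies in $H^1_0(D_R)$.

The zeros of $r$ in $D_R$ are nondegenerate minima of the smooth function $r^2$, so they are finite in number. The next lemma matters only if the immersion passes through the pole more than once.

\begin{lemma}\label{lemOne}
If $\nabla r\neq0$ on $D_R\cap\{r>0\}$, then $p$ is the only zero of $r$ in $D_R$.
\end{lemma}

\begin{proof}
Each forward trajectory of $-\nabla r^2$ stays in a compact subset of $D_R$, so it converges to a critical point of $r^2$, that is, to a zero of $r$. The basins of these minima are open and disjoint, and they cover the connected set $D_R$.
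\end{proof}

\subsection{The comparison space and the balance conditions}\label{secModel}
Let $w,g,h$ be smooth functions on an interval $I$, $[0,R]\subseteq I\subseteq[0,\infty)$, with
\[
w(0)=0,\quad w'(0)=1,\quad w(r)>0\ \text{ for } r>0,\qquad 0<g\leq1=g(0).
\]
Put $\eta_w=w'/w$ and $s(r)=\int_0^r du/g(u)$. Define $\Lambda$ by
\begin{equation}\label{eqLambda}
\frac{(\Lambda wg)'}{\Lambda wg}=\frac{m(\eta_w-h)}{g^2},\qquad
\lim_{r\to0}\frac{\Lambda(r)}{r^{m-1}}=1 .
\end{equation}
The equation shows that $\Lambda'/\Lambda-(m-1)/r$ is smooth up to $r=0$. Hence $\Lambda/r^{m-1}$ is smooth and positive on $I$.

\begin{definition}[\cite{MP5,HMP}]
The \emph{comparison space} $C^m_{w,g,h}$ is the warped product over $s(I)$ with fiber the unit sphere $S^{m-1}_1$ and warping function $W$ given by $W(s(r))=\Lambda(r)^{1/(m-1)}$. We write $B^W_t$ for its centered ball of radius $t$, and
\[
V(t)=\Vol(B^W_t)=\Vol(S^{m-1}_1)\int_0^tW^{m-1}(u)\,du,\qquad
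q(t)=\frac{V(t)}{V'(t)} .
\]
The space is \emph{$w$-balanced from below} if
\begin{equation}\label{eqBal}
q(s(r))\,\big(\eta_w(r)-h(r)\big)\geq g(r)/m\qquad\text{for } 0<r\leq R,
\end{equation}
and \emph{$W$-balanced from above} if $q'\geq0$.
\end{definition}

The Laplacian of a radial function $\varphi$ in this space is $(V'\varphi')'/V'$. So the mean exit time from $B^W_t$, at distance $u$ from the center, is $\int_u^tq$. By Fubini's theorem,
\begin{equation}\label{eqModel}
\tors(B^W_t)=\int_0^tq\,V\,du=\int_0^tq^2\,V'\,du .
\end{equation}
The \emph{average mean exit time}
\[
a(t)=\tors(B^W_t)/V(t)
\]
is thus the mean value of $q^2$ over $B^W_t$. In particular, \emph{$a$ is non-decreasing if the space is $W$-balanced from above}.

\subsection{Comparison constellations}
Let $K$ stand for the sectional curvatures of $N$ on planes containing $\nabla^Nr$, at the points of $N$ with $0<r\leq R$.

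\begin{definition}[\cite{MP5,HMP}]\label{defConst}
The triple $\{N^n,P^m,C^m_{w,g,h}\}$ is a \emph{comparison constellation bounded from below} if
\[
K\geq-w''(r)/w(r),\qquad \mathcal C\geq h(r),\qquad \Vert\nabla r\Vert\geq g(r),
\]
and a \emph{comparison constellation bounded from above} if
\[
K\leq-w''(r)/w(r),\qquad \mathcal C\leq h(r),\qquad g\equiv1 .
\]
The conditions on $\mathcal C$ and $\nabla r$ are imposed on $D_R\cap\{r>0\}$.
\end{definition}

We treat both cases together, with $\eps=-1$ in the first and $\eps=1$ in the second. Put $\rho=s(r)$ and $S=s(R)$. Since $\Vert\nabla\rho\Vert=\Vert\nabla r\Vert/g(r)$ and $\Vert\nabla r\Vert\leq1$, in either case
\begin{equation}\label{eqGrad}
\eps\,(1-\Vert\nabla\rho\Vert^2)\geq0 .
\end{equation}

The Hessian comparison theorem \cite[Theorem A]{GreW} states that the respective bound on $K$ implies, for $0<r\leq R$,
\begin{equation}\label{eqHess}
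\eps\,\Big(\Hess^Nr-\eta_w(r)\big(\langle\cdot,\cdot\rangle-dr\otimes dr\big)\Big)\geq0 .
\end{equation}
Now $\Delta r$ is the trace of $\Hess^Nr$ over $TP$, minus $m\,\mathcal C$. Therefore
\begin{equation}\label{eqLap}
\eps\,\Delta r\ \geq\ \eps\,\big(m(\eta_w-h)-\eta_w\Vert\nabla r\Vert^2\big).
\end{equation}

\section{Integral inequalities}\label{secInt}

In this section we fix a constellation of either type whose comparison space is $w$-balanced from below. On $D_R$ we consider the transplanted mean exit time and its negative gradient,
\[
\psi=\int_\rho^Sq(t)\,dt,\qquad X=-\nabla\psi=q(\rho)\nabla\rho .
\]

\begin{lemma}\label{lemTest}
Every nonnegative $f\in H^1_0(D_R)$ satisfies
\begin{equation}\label{eqTest}
\eps\int_{D_R}\big(f+\langle\nabla f,X\rangle\big)\,d\sigma\leq0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $X=k(r)\nabla r$, where
\[
k(r)=\frac{q(s(r))}{g(r)}=\frac1{\Lambda(r)g(r)}\int_0^r\frac{\Lambda(u)}{g(u)}\,du .
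\]
The function $k(r)/r$ is smooth on $[0,R]$, so $X=(k/r)\nabla(r^2/2)$ is Lipschitz, also at the zeros of $r$.

Put $b=mk(\eta_w-h)$. The balance condition \eqref{eqBal} says that $b\geq1$. Differentiating $k/w$ with the help of \eqref{eqLambda} gives $k'-\eta_wk=(1-b)/g^2$. Since $\Div X=k'\Vert\nabla r\Vert^2+k\,\Delta r$, inequalities \eqref{eqLap} and \eqref{eqGrad} yield, where $r>0$,
\begin{equation}\label{eqDiv}
\begin{aligned}
\eps\,(\Div X-1)&\geq\eps\,\big((k'-\eta_wk)\Vert\nabla r\Vert^2+b-1\big)\\
&=(b-1)\,\eps\,(1-\Vert\nabla\rho\Vert^2)\ \geq\ 0 .
\end{aligned}
\end{equation}
Multiply by $f$ and integrate by parts.
\end{proof}

We now write
\[
v(t)=\Vol\{x\in D_R:\rho(x)\leq t\},\qquad \theta=\Vol(D_R)/V(S).
\]

\begin{lemma}\label{lemVol}
For $0<t<S$,
\begin{equation}\label{eqVol}
\eps\Big(\theta-\frac{v(t)}{V(t)}\Big)\ \geq\
\int_{D_R\cap\{\rho>t\}}\frac{\big|1-\Vert\nabla\rho\Vert^2\big|}{V(\rho)}\,d\sigma\ \geq\ 0 .
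\end{equation}
Moreover, $\eps\,(\theta-1)\geq0$.
\end{lemma}

\begin{proof}
Take
\[
f=\frac1{V(\max\{\rho,t\})}-\frac1{V(S)} .
\]
Since $q\cdot(1/V)'=-1/V$, we have almost everywhere
\[
f+\langle\nabla f,X\rangle=-\frac1{V(S)}+
\begin{cases}
1/V(t)&\text{where }\rho\leq t,\\[2pt]
(1-\Vert\nabla\rho\Vert^2)/V(\rho)&\text{where }\rho>t .
\end{cases}
\]
In view of \eqref{eqGrad}, inequality \eqref{eqTest} is then exactly \eqref{eqVol}.

Near each zero of $r$, the function $\rho$ is asymptotic to the intrinsic distance from that zero. Also, $V(t)$ is asymptotic to the volume of the Euclidean $t$-ball as $t\to0$. Hence $v(t)/V(t)$ tends to the number of zeros of $r$ in $D_R$. This number is at least $1$, and by Lemma \ref{lemOne} it equals $1$ when $\eps=-1$. Letting $t\to0$ in \eqref{eqVol} proves the last claim.
\end{proof}

\section{Main results}\label{secMain}

We first compare the average mean exit times. Balance from above is not needed for this.

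\begin{theorem}\label{thmAverage}
Let $\{N^n,P^m,C^m_{w,g,h}\}$ be a comparison constellation with $C^m_{w,g,h}$ $w$-balanced from below, and let $D_R$ be precompact. If the constellation is bounded from below, then
\begin{equation}\label{eqAverage}
\frac{\tors(D_R)}{\Vol(D_R)}\geq\frac{\tors(B^W_{s(R)})}{\Vol(B^W_{s(R)})} .
\end{equation}
If it is bounded from above, so that $s(R)=R$, then the reverse inequality holds, and equality implies that $D_R$ is a cone.
\end{theorem}

\begin{proof}
By \eqref{eqWeak} with $f=\psi$, and by Fubini's theorem,
\[
-\int_{D_R}\langle\nabla E,X\rangle\,d\sigma=\int_{D_R}\psi\,d\sigma=\int_0^Sq\,v\,dt .
\]
Now apply \eqref{eqTest} with $f=E$, then \eqref{eqVol}, and then \eqref{eqModel}:
\begin{equation}\label{eqChain}
\eps\,\tors(D_R)\ \leq\ \eps\int_0^Sq\,v\,dt\ \leq\
\eps\,\theta\int_0^Sq\,V\,dt\ =\ \eps\,\Vol(D_R)\,a(S).
\end{equation}
This proves both inequalities.

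Suppose that $\eps=1$ and equality holds. Then $v(t)=\theta V(t)$ for almost every $t$, and \eqref{eqVol} gives $\Vert\nabla r\Vert=1$ on $D_R\cap\{r>0\}$. Thus $\nabla r=\nabla^Nr$ there. The trajectories of $-\nabla r$ are therefore radial geodesics of $N$, and by Lemma \ref{lemOne} they all end at $p$, where they are tangent to $P$. So $D_R$ is immersed into the disc $\exp_p\{\xi\in T_pP:\Vert\xi\Vert<R\}$. The image is open in the disc because the dimensions agree. It is closed in the disc because $\overline{D_R}$ is compact and $r=R$ on $\partial D_R$. Hence it is the whole disc.
\end{proof}

The \emph{Schwarz symmetrization} of $D_R$ is the ball $B^W_{T(R)}$ determined by $V(T(R))=\Vol(D_R)$.

\begin{theorem}[{\cite[Theorems 5.1 and 5.3]{HMP}}]\label{thmMain}
Let $\{N^n,P^m,C^m_{w,g,h}\}$ be a comparison constellation with $C^m_{w,g,h}$ $w$-balanced from below and $W$-balanced from above, and let $D_R$ be precompact.

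\textup{(i)} If the constellation is bounded from below, then
\[
\tors(D_R)\geq\tors(B^W_{T(R)}).
\]

\textup{(ii)} If it is bounded from above and $C^m_{w,1,h}$ has infinite volume, then
\[
\tors(D_R)\leq\tors(B^W_{T(R)}),
\]
and equality implies that $D_R$ is a cone in $N$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemVol}, $\eps\,(\Vol(D_R)-V(S))\geq0$. The radius $T=T(R)$ exists by this inequality in case (i), and by the infinite volume in case (ii). In both cases $\eps\,(T-S)\geq0$. Since $a$ is non-decreasing, \eqref{eqChain} gives
\[
\eps\,\tors(D_R)\ \leq\ \eps\,V(T)\,a(S)\ \leq\ \eps\,V(T)\,a(T)\ =\ \eps\,\tors(B^W_T).
\]
Equality in (ii) forces equality in Theorem \ref{thmAverage}, so $D_R$ is then a cone.
\end{proof}

\begin{remark}
For a minimal submanifold of $\mathbb R^n$, with $W(t)=t$, Theorem \ref{thmAverage} reads
\[
\tors(D_R)\leq\frac{R^2}{m(m+2)}\Vol(D_R).
\]
Theorem \ref{thmMain} has $T(R)^2=\theta^{2/m}R^2$ in place of $R^2$. The first bound is therefore strictly better whenever $\theta>1$.
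\end{remark}

\section{Intrinsic Versions}\label{secIntrinsic}

Take $P=N$, $g=1$ and $h=0$. Then $W=w$, the comparison space is the model $M^n_w$ with warping function $w$, and $D_R$ is the geodesic ball $B^N_R$. We recover \cite[Theorems 6.2 and 6.3]{HMP}; the upper bound is due to \cite{MP4}.

\begin{corollary}
Let $M^n_w$ be balanced from above. If $K\geq-w''/w$, then $\tors(B^N_R)\geq\tors(B^w_{T(R)})$. If $K\leq-w''/w$ and $T(R)$ exists, then the reverse inequality holds. In either case, equality implies that $T(R)=R$ and that $B^N_R$ is isometric to $B^w_R$.
\end{corollary}

\begin{proof}
Balance from below was used only in \eqref{eqDiv}, where $b-1$ is now multiplied by $1-\Vert\nabla\rho\Vert^2=0$. So the proofs above apply without it.

In the case of equality, the first inequality of \eqref{eqChain} is an equality, that is, $\int E\,(\Div X-1)\,d\sigma=0$. Since $E>0$, we get equality in \eqref{eqDiv}, hence in \eqref{eqLap}. The semidefinite form in \eqref{eqHess} then has zero trace, so it vanishes. Writing the metric in polar coordinates as $dr^2+\gamma_r$, this says that $\partial_r\gamma_r=2\eta_w\gamma_r$. Thus $\gamma_r/w^2(r)$ is independent of $r$, and letting $r\to0$ identifies it with the metric of the unit sphere. So $B^N_R$ is isometric to $B^w_R$, and $T(R)=R$.
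\end{proof}

\begin{thebibliography}{HMP2}

\bibitem[An]{An} M. T. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. \textbf{69} (1982), 477--494.

\bibitem[GM]{GM} V. Gimeno and S. Markvorsen, \emph{Ends, fundamental tones, and capacities of minimal submanifolds via extrinsic comparison theory}, arXiv:1401.1329.

\bibitem[GreW]{GreW} R. E. Greene and H. Wu, \emph{Function Theory on Manifolds Which Possess a Pole}, Lecture Notes in Math. 699, Springer, 1979.

\bibitem[HMP]{HMP} A. Hurtado, S. Markvorsen and V. Palmer, \emph{Torsional rigidity of submanifolds with controlled geometry}, Math. Ann. \textbf{344} (2009), 511--542. Numbering as in arXiv:0806.2816.

\bibitem[HMP2]{HMP2} A. Hurtado, S. Markvorsen and V. Palmer, \emph{Comparison of exit moment spectra for extrinsic metric balls}, Potential Anal. \textbf{36} (2012), 137--153; arXiv:1009.1257.

\bibitem[Ma]{Ma} S. Markvorsen, \emph{On the mean exit time from a minimal submanifold}, J. Differential Geom. \textbf{29} (1989), 1--8.

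\bibitem[MP1]{MP4} S. Markvorsen and V. Palmer, \emph{Torsional rigidity of minimal submanifolds}, Proc. London Math. Soc. (3) \textbf{93} (2006), 253--272.

\bibitem[MP2]{MP5} S. Markvorsen and V. Palmer, \emph{Extrinsic isoperimetric analysis on submanifolds with curvatures bounded from below}, J. Geom. Anal. \textbf{20} (2010), 388--421; arXiv:0709.0274.

\bibitem[Pa]{Pa} V. Palmer, \emph{Isoperimetric inequalities for extrinsic balls in minimal submanifolds and their applications}, J. London Math. Soc. (2) \textbf{60} (1999), 607--616.

\bibitem[PS]{PS} V. Palmer and E. Sarri\'on-Pedralva, \emph{First Dirichlet eigenvalue and exit time moment spectra comparisons}, arXiv:2110.03330.

\bibitem[Si]{Si} L. Simon, \emph{Lectures on Geometric Measure Theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, Canberra, 1983.

\end{thebibliography}

\end{document}
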